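# Solvability of R-groups for reductive p-adic groups

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G$ be a connected reductive group over a $p$-adic field $F$. Every irreducible tempered representation of $G$ is a component of some $i_{G,M}(\sigma)$, with $\sigma$ a discrete series of a Levi subgroup $M$. The components, their multiplicities, and their ellipticity are governed by the Knapp–Stein group $R(\sigma)$ and a 2-cocycle $\gamma$ on it [Si, A]. These data have mostly been studied one family of groups at a time. We prove structure theorems for them which allow every parabolic subgroup and every discrete series, generic or not.

Keys classified the $R$-groups of the principal series of Chevalley groups, and showed that $\gamma$ splits in the generic case [K1, K2]. For arbitrary parabolic subgroups, Goldberg treated the symplectic, orthogonal, special linear, unitary, similitude and special unitary groups [G1–G5]. See also [Hr], and [CL] for the inner forms of $SL_n$, where $\gamma$ need not split. Delorme and Opdam developed the parallel theory for affine Hecke algebras [DO]. For the exceptional groups, we know of no earlier result constraining $R(\sigma)$ for all $M$ and $\sigma$.

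We prove three results.

1. **For every connected reductive $G$, the group $R(\sigma)$ is solvable** (Theorem 3.3). Apart from an abelian quotient coming from the center, an odd prime can divide its order only if $G$ has an exceptional factor. The only such primes are 3 and 5. The prime 5 occurs only in $E_8$, for just two classes of Levi subgroups.
2. **If $G$ is absolutely simple of exceptional type, every element of $R(\sigma)$ has order at most 6** (Theorem 3.5). This bound is attained.
3. **If $G$ is quasi-split and simple, then $\gamma^2$ splits** (Theorem 4.2). Thus a double cover of $R(\sigma)$ always suffices to parameterize the components.

The second result is what endoscopy predicts, since 6 is the largest order of an isolated semisimple element of a simple adjoint group. The proofs use no Langlands parameterization beyond characters of tori, and no description of the discrete series.

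We start from the method of restriction of [T, G5], and pass to a group whose center is an induced torus. There the irreducibility theorem for $GL_n(D)$ [DKV] excludes from $R(\sigma)$ every element lying in a Levi subgroup obtained from $M$ by enlarging factors of type $A$. The central character of $\sigma$ gives a second constraint, which is the one Keys used for principal series. For the cocycle we use the duality involution of [MVW, P]; the idea of applying it to restriction problems is taken from [AP].

We do not obtain a complete list of the $R$-groups of the exceptional groups, nor do we decide when $\gamma$ itself splits. For principal series of split groups, and for the classical families above, much of what we prove is contained in the cited computations.

## §1 Notation and preliminaries

Let $F$ be a finite extension of $\mathbb Q_p$. Algebraic groups are written in boldface and their $F$-points in ordinary type. Fix a connected reductive group $\mathbf G$ and a parabolic subgroup $\mathbf P=\mathbf{MN}$. Let $\mathbf A$ be the split component of $\mathbf M$, and put $\mathfrak a_M=X_*(\mathbf A)\otimes\mathbb R$. The group $W(M)=N_G(M)/M$ acts faithfully on $X_*(\mathbf A)$. It is a subquotient of the Weyl group of the relative root system of $\mathbf G$.

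Let $\sigma\in\mathcal E_2(M)$ be a unitary discrete series, with central character $\omega_\sigma$ and stabilizer $W(\sigma)\subset W(M)$. Each reduced root $\alpha$ of $\mathbf A$ in $\mathbf P$ determines a Levi subgroup $M_\alpha\supset M$ and a rank one Plancherel measure $\mu_\alpha(\sigma)$. Put
$$\Delta'(\sigma)=\{\alpha\mid\mu_\alpha(\sigma)=0\},\qquad R(\sigma)=\{w\in W(\sigma)\mid w\Delta'(\sigma)=\Delta'(\sigma)\}.$$
Then $W(\sigma)=R(\sigma)\ltimes W'(\sigma)$, where $W'(\sigma)$ is generated by the reflections $w_\alpha$ with $\alpha\in\Delta'(\sigma)$.

The commuting algebra of $i_{G,M}(\sigma)$ is the twisted group algebra $\mathbb C[R(\sigma)]_\gamma$. Let $o(\sigma)\in H^2(W(\sigma),\mathbb C^\times)$ be the obstruction to extending $\sigma$ to its stabilizer in $N_G(M)$. Up to inversion, the class of $\gamma$ is the restriction of $o(\sigma)$ to $R(\sigma)$ [A, §2].

For a Levi subgroup $L\supset M$ we write $W^L(M)$ and $R^L(\sigma)$ for the groups formed in $L$. For $w\in W(M)$, let $L_w\supset M$ be the Levi subgroup with $\mathfrak a_{L_w}=\mathfrak a_M^w$. Then $w\in W^{L_w}(M)$. We call $w$ *regular* if $L_w=G$.

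**Lemma 1.1.** *We have $R(\sigma)\cap W^L(M)\subset R^L(\sigma)$. If $r\in R(\sigma)$, then no root of $L_r$ lies in $\Delta'(\sigma)$.*

*Proof.* The first assertion follows from the definition. The sum of the roots of $L_r$ in $\Delta'(\sigma)$ is fixed by $r$, and hence is zero. These roots are positive, so there are none. ∎

By the *simple factors* of $\mathbf G$ we mean the $F$-simple factors of the simply connected cover $\mathbf G_{sc}$ of its derived group. Each has the form $\operatorname{Res}_{F'/F}\mathbf H$, with $\mathbf H$ absolutely simple. We call the factor:

- *of inner type $A$* if $\mathbf H=SL_n(D)$ for a central division algebra $D$ over $F'$;
- *exceptional* if $\mathbf H$ has type $G_2$, $F_4$ or $E_n$, or is a triality form of $D_4$;
- *classical* if it is not exceptional.

We use two facts from the classification over $p$-adic fields [Ti].

**(1.1)** A classical factor has relative root system of type $A$, $B$, $C$, $BC$ or $D$. A factor with relative root system $A_k$, $k\ge2$, is of inner type $A$.

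**(1.2)** For an exceptional factor, either $\mathbf H$ is split of type $E_n$, or its relative root system is $G_2$ or $F_4$. In the last case the long roots of $\mathbf H$ have multiplicity one.

## §2 Restriction and factors of type A

A torus is *induced* if its character lattice has a Galois stable basis. Such a torus has trivial $H^1$.

Embed $Z(\mathbf G)$ in an induced torus $\mathbf Z$, and put $\widetilde{\mathbf G}=(\mathbf G\times\mathbf Z)/Z(\mathbf G)$. This group contains $\mathbf G$, has the same derived group, and has center $\mathbf Z$. Let $\widetilde{\mathbf M}=\mathbf{MZ}$. We identify $W(\widetilde M)$ with $W(M)$.

**Lemma 2.1.** *Every Levi subgroup $\widetilde{\mathbf L}$ of $\widetilde{\mathbf G}$ has induced center. In particular $\widetilde L\to\mathbf L_{ad}(F)$ is onto.*

*Proof.* The absolute simple roots outside $\widetilde{\mathbf L}$ form a Galois stable basis of $X^*(Z(\widetilde{\mathbf L})/\mathbf Z)$. So $X^*(Z(\widetilde{\mathbf L}))$ is an extension of one permutation lattice by another. Such an extension splits, by Shapiro's lemma. ∎

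By [T, §2], there is a $\pi\in\mathcal E_2(\widetilde M)$ whose restriction to $M$ contains $\sigma$. It is unique up to a character of $\widetilde M/M$, and the components of $\pi|_M$ are conjugate under $\widetilde M$. We fix such a $\pi$. By [G5, Lemma 2.3],
$$\Delta'(\pi)=\Delta'(\sigma).$$

Let $e$ be the exponent of the center of $\mathbf G_{sc}$. The next result is essentially [G5, Proposition 3.2].

**Proposition 2.2.** *The subgroup $R(\sigma)\cap R(\pi)$ is normal in $R(\sigma)$, and the quotient is abelian of exponent dividing $e$.*

*Proof.* For $r\in R(\sigma)$ we have $r\pi\simeq\pi\chi_r$, where $\chi_r$ is a character of $\widetilde M/M$. It is determined modulo the characters fixing $\pi$. As $W(M)$ acts trivially on $\widetilde M/M$, the map $r\mapsto\chi_r$ is a homomorphism. Its kernel is $R(\sigma)\cap W(\pi)=R(\sigma)\cap R(\pi)$.

Comparing central characters shows that $\chi_r$ is trivial on $Z$. Finally, $\widetilde M/ZM$ embeds in $\widetilde G/ZG$, which is a subquotient of $H^1(F,Z(\mathbf G_{sc}))$ and so is killed by $e$. ∎

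Let the simple factors of $\mathbf G$ be $\operatorname{Res}_{F_i/F}\mathbf H_i$, and let $\mathbf C_i$ be the center of $\mathbf H_i$. We embed $\mathbf C_i$ in an induced $F_i$-torus $\mathbf Z_i$, as follows. In inner type $A$, take $\mathbf Z_i=\mathbf G_m$. Otherwise let $X^*(\mathbf Z_i)$ be free on the finite set $X^*(\mathbf C_i)$. In both cases each element of $X^*(\mathbf C_i)$ has a preimage in $X^*(\mathbf Z_i)$ with the same Galois stabilizer. Put
$$\mathbf H_i^\natural=(\mathbf H_i\times\mathbf Z_i)/\mathbf C_i .$$
In inner type $A$ this group is $GL_n(D)$.

**Proposition 2.3.** *We have $R(\pi)=\prod_iR_i$, where $R_i$ is the $R$-group of a discrete series of the Levi subgroup of $\mathbf H_i^\natural(F_i)$ corresponding to $M$. If $\mathbf H_i$ is of inner type $A$, then $R_i=1$.*

*Proof.* By Frobenius reciprocity, the map $\operatorname{Res}\mathbf C_i\to\mathbf Z$ corresponds to a $\operatorname{Gal}(\bar F/F_i)$-map $X^*(\mathbf Z)\to X^*(\mathbf C_i)$. Its source is a permutation lattice, so it lifts to $X^*(\mathbf Z_i)$. We obtain a surjection
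$$\mathbf Z\times\prod_i\operatorname{Res}_{F_i/F}\mathbf H_i^\natural\longrightarrow\widetilde{\mathbf G},$$
whose kernel is a central torus isomorphic to $\prod_i\operatorname{Res}\mathbf Z_i$.

This kernel is induced, so the map is onto on $F$-points. Pulling back therefore changes neither the induced representations nor the $R$-groups, and the first assertion follows. The second holds because unitary induction from a discrete series is irreducible for $GL_n(D)$ [DKV, Théorème B.2.d]. ∎

Call a Levi subgroup $L\supset M$ *linear over $M$* if each of its simple factors not contained in $M$ is of inner type $A$.

**Corollary 2.4.** *If $L$ is linear over $M$, then $R(\pi)\cap W^L(M)=1$. If $M_\alpha$ is linear over $M$ and $w_\alpha\pi\simeq\pi$, then $\alpha\in\Delta'(\sigma)$.*

*Proof.* Lemma 2.1 and Proposition 2.3 give $R^{\widetilde L}(\pi)=1$. The first assertion now follows from Lemma 1.1. For the second, take $L=M_\alpha$ and use the decomposition of $W(\pi)$ as a semidirect product. ∎

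Call a root $\pm\alpha$ *thin* if $\mathbf N\cap\mathbf M_\alpha$ is one-dimensional. Then $\mathbf M_\alpha$ has a simple factor $SL_2$, and $\alpha^\vee\in X_*(\mathbf A)$. Also $\alpha$ extends to a character of $\widetilde{\mathbf M}$, and $w_\alpha$ acts on $\widetilde M$ by $m\mapsto m\,\alpha^\vee(\alpha(m))^{-1}$.

**Lemma 2.5.** *Let $r\in R(\sigma)$, and let $\alpha$ be a thin root of $L_r$. Then $\omega_\sigma\circ\alpha^\vee\ne1$. In particular $\alpha^\vee\notin(1-r)X_*(\mathbf A)$.*

*Proof.* We may take $\alpha$ positive. If $\omega_\sigma\circ\alpha^\vee=1$, the formula above shows that $w_\alpha$ fixes $\pi$. Then $\alpha\in\Delta'(\sigma)$ by Corollary 2.4, which contradicts Lemma 1.1. The last assertion holds because $r$ fixes $\omega_\sigma$. ∎

When $\mathbf G$ is split and simply laced, we identify roots with coroots and give them square length 2. We write $\Phi$ for the root system, $Q$ for the root lattice, and $V=Q\otimes\mathbb R$. Let $\Delta_M$, $\Phi_M$, $Q_M$ and $V_M$ be the simple roots, roots, root lattice and its real span for $M$. Let $\Phi^\perp$ be the set of roots orthogonal to $V_M$. We identify $W(M)$ with the stabilizer of $\Delta_M$ in the Weyl group.

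**Lemma 2.6.** *In this situation, every root in an irreducible component of $\Phi^\perp$ of rank at least two is thin.*

*Proof.* Let $\alpha$ be such a root, and choose $\alpha'\in\Phi^\perp$ with $(\alpha,\alpha')=-1$. If $\alpha$ is not thin, there is a root $\beta=c\alpha+\lambda$, different from $\pm\alpha$, with $c\neq0$ and $\lambda\in V_M$. From $(\beta,\alpha)=2c$ we get $c=\pm\frac12$. Then $(\beta,\alpha')=\mp\frac12$, which is impossible. ∎

## §3 R-groups

In the next two lemmas $\mathbf G$ is one of the groups $\mathbf H_i^\natural$, over its own field of definition. We may then take $\widetilde{\mathbf G}=\mathbf G$ and $\pi=\sigma$.

**Lemma 3.1.** *If $\mathbf G$ is classical, then $R(\sigma)$ is a 2-group.*

*Proof.* If the relative rank is at most one, then $|W(M)|\le2$. If the relative root system is $A_k$ with $k\ge2$, then $R(\sigma)=1$ by (1.1) and Proposition 2.3.

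Otherwise the relative roots are of the form $\pm e_i\pm e_j$, $\pm e_i$ or $\pm2e_i$. Modulo the center, and after changes of sign, $\mathfrak a_M$ is defined by setting some coordinates equal to zero and dividing the rest into blocks of equal coordinates. The group $W(M)$ acts on the block coordinates by signed permutations.

Let $r\in R(\sigma)$ have odd order. Its cycles are positive and of odd length, so after further changes of sign $r$ is a permutation of the blocks. Then $L_r$ is obtained from $M$ by merging the blocks in each cycle. Each new simple factor has relative root system $A_k$ with $k\ge2$. By (1.1), $L_r$ is linear over $M$, and Corollary 2.4 gives $r=1$. ∎

We record an elementary fact. Index the coordinates of $A_4$ by $\mathbb Z/5$, and let $c$ be the translation $i\mapsto i+1$. A $c$-invariant homomorphism from the root lattice to an abelian group has the form
$$e_i-e_j\longmapsto\eta^{\,i-j},\qquad\eta^5=1.\tag{3.1}$$
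If $\eta\ne1$, its stabilizer in $\operatorname{Aut}(A_4)=S_5\times\{\pm1\}$ consists of the pairs $(w,\epsilon)$ with $w(i)=\epsilon i+b$. This group is dihedral of order 10, meets $S_5$ in $\langle c\rangle$, and contains no reflection.

**Lemma 3.2.** *Suppose $\mathbf G$ is split of type $E_n$, and a prime $\ell\ge5$ divides $|R(\sigma)|$. Then $n=8$, $\ell=5$, and one of the following holds.*

(a) *$M$ is a torus, and $R(\sigma)\simeq\mathbb Z_5$.*

(b) *$M$ has type $A_4$, and $R(\sigma)$ is cyclic of order 5 or dihedral of order 10.*

*Proof.* Let $r\in R(\sigma)$ have order $\ell$. Then $\ell$ is 5 or 7. Since $r$ acts nontrivially on the rational space $V_M^\perp$, this space has dimension at least $\ell-1\geq4$. So $|\Delta_M|\le4$, and therefore $r$ fixes $\Delta_M$ pointwise.

Put $V_r=(1-r)V$. This space is orthogonal to $V_M$, and its dimension is a multiple of $\ell-1$. The element $r$ lies in the Weyl group of the Levi subsystem $\Phi_r=\Phi\cap V_r$, which spans $V_r$. The roots of $L_r$ are those in $V_M\oplus V_r$.

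*Case 1: $\dim V_r=\ell-1$.* The system $\Phi_r$ is simply laced of rank $\ell-1$, and $\ell$ divides the order of its Weyl group. So it is $A_{\ell-1}$. Let $Q_r=Q\cap V_r$ be its root lattice. The group
$$\big(Q\cap(V_M\oplus V_r)\big)\big/(Q_M\oplus Q_r)$$
embeds both in $Q_M^*/Q_M$ and in $Q_r^*/Q_r\simeq\mathbb Z_\ell$.

If this group were trivial, the roots of $L_r$ would be $\Phi_M\cup\Phi_r$. Then $L_r$ would be linear over $M$, contrary to Corollary 2.4. Hence $\ell$ divides $|Q_M^*/Q_M|$. As $\Phi_M$ has rank at most 4, it follows that $\ell=5$, $\Phi_M=A_4$, and $n=8$.

Now $r$ is regular, and $\Phi^\perp=\Phi_r=A_4$ spans $V_M^\perp$. By Lemmas 2.5 and 2.6, the map $x\mapsto\omega_\sigma\circ x$ on $Q_r$ has the form (3.1) with $\eta\ne1$. The group $R(\sigma)$ fixes this map and embeds in $\operatorname{Aut}(A_4)$. This gives (b).

*Case 2: $\dim V_r>\ell-1$.* Then $\ell=5$, $n=8$, and $V_r=V$. So $M$ is a torus and $r$ is regular. A Sylow 5-subgroup of the Weyl group has order 25. We may therefore take $r=c_1c_2$, where the $c_i$ are Coxeter elements of the two components of a subsystem $2A_4$. The root lattice $Q_0$ of this subsystem has index 5 in $Q$, and contains $(1-r)Q$.

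The homomorphism $\chi(x)=\sigma\circ x$ factors through $Q/(1-r)Q\simeq\mathbb Z_5^2$. By Lemma 2.5 it is nontrivial on every root. Its image has more than five elements. Otherwise, in a subsystem $A_5$, two of the six values $\chi(e_i-e_1)$ would agree, and $\chi$ would be trivial on a root. So $\chi$ is injective on $Q/(1-r)Q$.

It follows that $R(\sigma)$ acts trivially on $Q/(1-r)Q$, and hence fixes a character of $Q$ with kernel $Q_0$. As $E_8$ is simply connected, the stabilizer of this character is generated by the reflections in the roots of $Q_0$ [St]. Thus $R(\sigma)\subset W(A_4)\times W(A_4)$. By (3.1), $R(\sigma)\subset\langle c_1\rangle\times\langle c_2\rangle$. Finally $L_{c_1}$ has type $A_4$, so $c_1\notin R(\sigma)$ by Corollary 2.4. This gives (a). ∎

We return to an arbitrary $\mathbf G$.

**Theorem 3.3.** *For every connected reductive $\mathbf G$, every Levi subgroup $M$, and every $\sigma\in\mathcal E_2(M)$, the group $R(\sigma)$ is solvable. More precisely, it has a normal subgroup, with abelian quotient of exponent dividing $e$, which embeds in a product $\prod_iR_i$ over the simple factors of $\mathbf G$. The groups $R_i$ satisfy the following.*

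(i) *For a factor of inner type $A$, $R_i=1$.*

(ii) *For any other classical factor, $R_i$ is a 2-group.*

(iii) *For an exceptional factor, $|R_i|$ has the form $2^a3^b$, except in the two cases of Lemma 3.2.*

*Proof.* The normal subgroup and the embedding are given by Propositions 2.2 and 2.3, as is (i). Part (ii) is Lemma 3.1. The Weyl groups of $G_2$ and $F_4$ have orders 12 and 1152, so (iii) follows from (1.2) and Lemma 3.2. Each $R_i$ is solvable by Burnside's theorem, and hence so is $R(\sigma)$. ∎

To bound the orders of elements we need a lemma on root systems.

**Lemma 3.4.** *Let $\Psi$ be an irreducible simply laced root system, not of type $A_k$ with $k\ge6$. Let $r\in\operatorname{Aut}(\Psi)$ fix no nonzero vector, and suppose $(1-r)\mathbb Z\Psi$ contains no root. Then $r$ has order at most 6.*

*Proof.* Let $\mathfrak h$ be the complex simple Lie algebra with roots $\Psi$. Let $T$ be a maximal torus of its adjoint group, with Lie algebra $\mathfrak t$. Choose $s\in\operatorname{Aut}(\mathfrak h)$ normalizing $T$ and inducing $r$. The group
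$$T^r=\operatorname{Hom}\big(\mathbb Z\Psi/(1-r)\mathbb Z\Psi,\ \mathbb C^\times\big)$$
is finite. So $s$ has finite order $m$, which is a multiple of the order of $r$.

Let $C$ be the centralizer of $s$ in the adjoint group, and let $\mathfrak z$ be the center of $\mathfrak h^s$. We have $T^r\subset C$, and no root is trivial on $T^r$. Hence
$$\mathfrak z^C\subset\mathfrak t\cap\mathfrak h^s=0 .$$

We now use Kac's classification [Ka, Ch. 8], in the form given in [Re, §§2–3]. Let $k$ be the order of $s$ modulo inner automorphisms. Then $s$ corresponds to a point $x$ in the closed alcove of the affine diagram $\Psi^{(k)}$. This point has coprime coordinates $s_j\ge0$, and $m=k\sum_ja_js_j$, where the $a_j$ are the marks of the diagram. The space $\mathfrak z$ is the complexified direction of the face containing $x$ in its interior. The group $C$ acts on it through symmetries of the alcove which fix $x$.

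Since $\mathfrak z^C=0$, these symmetries are transitive on the set $J$ of vertices of the face. Therefore $s_j=1$ for $j\in J$, and $m=k\sum_{j\in J}a_j$. Moreover $J$ lies in one orbit of the symmetry group of the diagram. The largest possible values of $m$ are then:

- $n+1$ for $A_n^{(1)}$;
- 4 for $D_n^{(1)}$, $A_n^{(2)}$ and $D_n^{(2)}$;
- 6 for $E_n^{(1)}$, $E_6^{(2)}$ and $D_4^{(3)}$. ∎

**Theorem 3.5.** *Suppose the adjoint group of $\mathbf G$ is absolutely simple and exceptional. Then, for every $M$ and $\sigma$, each element of $R(\sigma)$ has order at most 6.*

*Proof.* Let $r\in R(\sigma)$ and $L=L_r$. An element of finite order in $GL_3(\mathbb Z)$ has order 1, 2, 3, 4 or 6. So we may assume $\dim\mathfrak a_M/\mathfrak a_L\ge4$.

If the relative root system is $F_4$, then $M$ is minimal and $r$ is regular. By (1.2) the long roots are thin, and their coroots form a system of type $D_4$. Lemmas 2.5 and 3.4 now give the result. By (1.2), we may assume from here on that $\mathbf G$ is split of type $E_n$.

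*Reduction to one factor.* The group $L$ has at most one simple factor $H$ not of type $A$. Write $r=r_Hr'$, where $r'$ is the component in the factors of type $A$. By Proposition 2.2, $r^e\in R(\pi)$. So Lemma 1.1 and Proposition 2.3, applied to $\widetilde L$, give $(r')^e=1$. Here $e=3,2,1$ for $n=6,7,8$.

If there is no factor $H$, we are done. If $n=6$ and $H$ exists, then $L$ has no other factor. If $n=7$, the order of $r$ is prime to 5 by Theorem 3.3. In every case, then, it is enough to show that $r_H$ has order at most 6.

We now work in the root system of $H$, and write $r$ for $r_H$. It fixes no nonzero vector of $V_M^\perp$, and we may again assume $\dim V_M^\perp\ge4$.

*The case $H=D_k$.* Here $k\le7$, and $r$ is a signed permutation of blocks with all cycles negative. Blocks in one cycle have the same size. Suppose the order of $r$ exceeds 6. Then it has a cycle of length at least 4, or else cycles of lengths 3 and 2. Since $k\le7$, there is in either case a cycle of length at least 3 whose blocks have size one.

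After changes of sign we have $re_1=e_2$ and $re_2=e_3$. The roots $\pm e_i\pm e_j$, with $i<j\le3$, are thin by Lemma 2.6. But $(1-r)(e_1+e_2)=e_1-e_3$, which contradicts Lemma 2.5.

*The case $H=E_m$.* The possibilities for $\Phi_M$ and $\Phi^\perp$ are as follows (cf. [Ho]).

| $\Phi_M$ | $\Phi^\perp$ in $E_6$ | $\Phi^\perp$ in $E_7$ | $\Phi^\perp$ in $E_8$ |
|---|---|---|---|
| $\emptyset$ | $E_6$ | $E_7$ | $E_8$ |
| $A_1$ | $A_5$ | $D_6$ | $E_7$ |
| $2A_1$ | $A_3$ | $D_4+A_1$ | $D_6$ |
| $A_2$ | $2A_2$ | $A_5$ | $E_6$ |
| $3A_1$ | | $D_4$ or $4A_1$ | $D_4+A_1$ |
| $A_2+A_1$ | | $A_3$ | $A_5$ |
| $A_3$ | | $A_3+A_1$ | $D_5$ |
| $4A_1$ | | | $4A_1$ |
| $A_2+2A_1$ | | | $A_3$ |
| $2A_2$ | | | $2A_2$ |
| $A_3+A_1$ | | | $A_3+A_1$ |
| $A_4$ | | | $A_4$ |
| $D_4$ | | | $D_4$ |

By Lemmas 2.5 and 2.6, no root in a component of $\Phi^\perp$ of rank at least two lies in $(1-r)\mathbb Z\Phi^\perp$. We take the entries in turn.

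- If $\Phi^\perp$ is $A_3$ or $A_3+A_1$, then $V_M^\perp$ is a sum of $r$-stable rational spaces of dimensions 3 and 1. So $r$ has order at most 6.
- In the other irreducible cases $\Phi^\perp$ spans $V_M^\perp$, and Lemma 3.4 applies.
- If $\Phi^\perp=D_4+A_1$, then $r$ has order 2, 3, 4 or 6 on $D_4$ by Lemma 3.4. It acts by $-1$ on $A_1$. So its order is at most 6.
- If $\Phi^\perp=2A_2$ and the order exceeds 6, then $r$ exchanges the components and $r^2$ has order 6 on each. Then $1-r^2$ is invertible on $\mathbb Z\Phi^\perp$, a contradiction.
- If $\Phi^\perp=4A_1$ and the order exceeds 6, then $r$ is a negative 4-cycle. In $E_7$, the element $r^6$ fixes the three roots of $\Delta_M$. So it lies in $W(\Phi^\perp)$, which is impossible for such a cycle.

It remains to exclude a negative 4-cycle when $H=E_8$ and $\Phi_M=4A_1$. We may take $\mathbf G=E_8$ and $\pi=\sigma$. Write $\Phi^\perp=\{\pm\alpha_1,\dots,\pm\alpha_4\}$, where
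$$r\alpha_1=-\alpha_2,\qquad r\alpha_2=\alpha_3,\qquad r\alpha_3=\alpha_4,\qquad r\alpha_4=\alpha_1 .$$

The quotient of $Q$ by the span of the $\alpha_i$ and $\Delta_M$ is the Hamming code of length 8. Since $Q\cap V_M=Q_M$, neither $\Delta_M$ nor its complement is a code word. Each triple lies in a unique word of weight four. So we may number $\Delta_M=\{\beta_1,\dots,\beta_4\}$ in such a way that
$$\varepsilon_i=\tfrac12\Big(\beta_i+\sum_{j\ne i}\alpha_j\Big)\in Q\qquad(1\le i\le4).$$
These four words generate the code, and $X_*(\mathbf A)=\bigoplus\mathbb Z\alpha_i$. Since $r$ preserves the code, $r\beta_1=\beta_2$, and hence $r\varepsilon_1=\varepsilon_2$.

The root subgroups for $\pm\beta_i$ and the cocharacter $\varepsilon_i$ generate a subgroup $\mathbf G_i\simeq GL_2$. These four subgroups commute, and $G_1\times\dots\times G_4\times A\to M$ is onto. So $\sigma$ is given by representations $\sigma_i$ of $GL_2(F)$ together with $\omega_\sigma$. A Weyl element carrying $(\beta_i,\varepsilon_i)$ to $(\beta_j,\varepsilon_j)$ induces an inner automorphism of $GL_2$. Thus $r\sigma\simeq\sigma$ implies that $\sigma_1\simeq\sigma_2$, and that the four characters $\omega_\sigma\circ\alpha_i$ are equal.

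Let $t$ exchange $\alpha_1$ with $\alpha_2$ and $\beta_1$ with $\beta_2$, and fix the other four roots. It preserves $Q$, so $t\in W(M)$. By the preceding paragraph $t\sigma\simeq\sigma$. On $\mathfrak a_M$, $t$ is the reflection in $\alpha_1-\alpha_2$. The positive roots of $L_t$ outside $M$ are, up to sign, $\frac12(\alpha_1-\alpha_2\pm\beta_1\pm\beta_2)$. So $L_t$ has type $A_3+2A_1$, and is linear over $M$. Corollary 2.4 now gives $\Delta'(\sigma)\ne\emptyset$. As $r$ is regular, this contradicts Lemma 1.1. ∎

The multiplicity of a component of $i_{G,M}(\sigma)$ is the degree of an irreducible projective representation of $R(\sigma)$, and so divides $|R(\sigma)|$. For $\mathbf G$ as in Theorem 3.5, Theorem 3.3 therefore shows that every such multiplicity has the form $2^a3^b$.

We now check that the orders 5 and 6 occur, and that both cases of Lemma 3.2 occur. Let $\mathbf G=E_8$.

**Example 3.6** (cf. [K1]). For $n=5$ let $\Phi_0=2A_4$, and for $n=6$ let $\Phi_0=A_5+A_2+A_1$. Let $Q_0$ be the root lattice of $\Phi_0$, and let $r$ be its Coxeter element. Then $1-r$ maps $Q_0^*$ isomorphically onto $Q_0$, and $Q/(1-r)Q\simeq\mathbb Z_n^2$.

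The preimage under $1-r$ of a root of $\Phi_0$ lies in the span of one component, but not in the root lattice of that component. Each component has squarefree discriminant, so its lattice is primitive in $Q$. Hence $(1-r)Q$ contains no root.

If $F$ contains the $n$-th roots of unity, there is a unitary character $\sigma$ of the split maximal torus such that $x\mapsto\sigma\circ x$ has kernel $(1-r)Q$. Then $\Delta'(\sigma)=\emptyset$, and $r\in R(\sigma)$ has order $n$.

**Example 3.7.** Let $F$ be arbitrary, and let $M$ have type $A_4$. Then $X_*(\mathbf A)$ is the root lattice of $\Phi^\perp=A_4$. Let $\eta$ be an unramified character of $F^\times$ of order 5, and let $\omega$ be the character of $A$ given by (3.1).

The 5-cycle $c\in W(\Phi^\perp)$ has a representative centralizing the derived group of $M$. So it acts on $M$ by $m\mapsto m\,z(m)$, for a homomorphism $z:\mathbf M\to\mathbf A$. By the proof of Proposition 2.3, $M$ is a quotient of $A\times GL_5(F)$. The character $\omega\circ z$ is trivial on $A$, and on $GL_5(F)$ it is a power of $\eta\circ\det$.

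Choose a depth zero supercuspidal $\sigma_0$ of $GL_5(F)$ whose central character is such that $\sigma=\omega\otimes\sigma_0$ descends to $M$. It is induced from $F^\times GL_5(\mathcal O_F)$, so it is fixed by $\eta\circ\det$. Thus $c\in W(\sigma)$.

The stabilizer of $\omega$ contains no reflection, so $R(\sigma)=W(\sigma)$. This group contains the regular element $c$, and has trivial Schur multiplier by Lemma 3.2. By [A, §2], $i_{G,M}(\sigma)$ has an elliptic component.

## §4 The cocycle

Now let $\mathbf G$ be quasi-split, and let $\mathbf M$ be standard with respect to a maximal torus $\widetilde{\mathbf T}$ in a Borel subgroup of $\widetilde{\mathbf G}$. Let $w_0$ be the longest element of the Weyl group. Compose the pinned automorphism which acts on the root datum by $-w_0$ with conjugation by a rational representative of $w_0$. This gives an $F$-automorphism $\iota$ of $\widetilde{\mathbf G}$ which inverts $\widetilde{\mathbf T}$.

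The automorphism $\iota$ preserves $\mathbf G$, $\mathbf M$ and $\widetilde{\mathbf M}$. It acts by $-1$ on $\mathfrak a_M$, and hence trivially on $W(M)$. The following is a form of the theorem of [MVW, Ch. 4].

**Lemma 4.1.** *If all simple factors of $\mathbf M$ are classical, then $\pi\circ\iota$ is equivalent to the contragredient $\pi^\vee$.*

*Proof.* We first show that each maximal $F$-torus $\mathbf S$ of $\mathbf M_{ad}$ is inverted by an $F$-automorphism $\kappa$ of $\mathbf M_{ad}$. It is enough to treat one absolutely simple factor, over its field of definition. Being quasi-split, this factor is the adjoint group of $GL(U)$, or of the isometry group of a symplectic, orthogonal or hermitian form $h$ on a vector space $U$.

For $GL(U)$, identify $U$ with the étale algebra $E$ that defines the torus. Let $\kappa$ be the inverse adjoint with respect to the trace form of $E$.

In the other cases we may identify $U$ with an étale algebra $E$ with involution, together with an orthogonal line in the odd orthogonal case. The torus is $\{u\in E\mid u\bar u=1\}$, and $h(x,y)=\operatorname{Tr}(a\,x\bar y)$ on $E$ for some $a\in E^\times$. Let $j$ be $x\mapsto\bar x$ on $E$, and the identity on the extra line. Then $h(jx,jy)=h(y,x)$. So conjugation by $j$ preserves the isometry group and inverts the torus.

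Any two automorphisms which invert maximal tori differ by an inner automorphism. Hence $\kappa=\operatorname{Ad}(g)\circ\iota$ with $g\in\mathbf M_{ad}(F)$, and by Lemma 2.1 we may take $g\in\widetilde M$. Since $\iota$ inverts the center, $\operatorname{Ad}(g)\circ\iota$ inverts the preimage of $\mathbf S$ in $\widetilde{\mathbf M}$.

Thus $\iota(x)$ is $\widetilde M$-conjugate to $x^{-1}$ for every regular semisimple $x\in\widetilde M$. The characters of $\pi\circ\iota$ and $\pi^\vee$ therefore agree. ∎

**Theorem 4.2.** *Let $\mathbf G$ be quasi-split. Suppose that its adjoint group is $F$-simple, or that all simple factors of $\mathbf M$ are classical. Then, for every $\sigma\in\mathcal E_2(M)$, the class of $\gamma$ has order at most two.*

*Proof.* First suppose that the simple factors of $\mathbf M$ are classical. By Lemma 4.1, both $\sigma\circ\iota$ and $\sigma^\vee$ are components of $\pi^\vee|_M$. Hence $\sigma^\vee\simeq\sigma\circ\theta$, where $\theta=\iota\circ\operatorname{Ad}(g)$ for some $g\in\widetilde M$.

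The automorphism $\theta$ preserves $N_G(M)$ and $M$, and induces the identity on $W(M)$. So $o(\sigma\circ\theta)=o(\sigma)$. On the other hand, passing to the contragredient inverts the cocycle of a projective extension. Therefore
$$o(\sigma)^{-1}=o(\sigma^\vee)=o(\sigma\circ\theta)=o(\sigma),$$
and $\gamma^2$ splits.

Now suppose that the adjoint group is $F$-simple, and that $\mathbf M\ne\mathbf G$ has an exceptional factor. The Dynkin diagrams show that this factor is $E_6$ or $E_7$, and that $\mathbf G$ has type $E_7$ or $E_8$. So $\dim\mathfrak a_M/\mathfrak a_G\le2$, and $R(\sigma)$ is a finite subgroup of $GL_2(\mathbb Z)$. It is cyclic or dihedral, and so $H^2(R(\sigma),\mathbb C^\times)$ has order at most two. ∎

**Corollary 4.3.** *Under the hypotheses of Theorem 4.2, there is a central extension $\widetilde R$ of $R(\sigma)$ by $\{\pm1\}$, which is solvable, with the following property. The inequivalent components of $i_{G,M}(\sigma)$ correspond bijectively to the irreducible representations $\rho$ of $\widetilde R$ with $\rho(-1)=-1$. The component attached to $\rho$ has multiplicity $\dim\rho$. It is elliptic if and only if the character of $\rho$ is nonzero at some element lying over a regular element of $R(\sigma)$.*

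*Proof.* A class of order at most two in $H^2(R(\sigma),\mathbb C^\times)$ comes from $H^2(R(\sigma),\{\pm1\})$. Apply [A, §2] to the corresponding extension, and use Theorem 3.3. ∎

In particular this applies to $SU_n$, without the genericity hypothesis under which its elliptic spectrum is studied in [G5].

## References

[A] J. Arthur, *On elliptic tempered characters*, Acta Math. 171 (1993).

[AP] J. Adler and D. Prasad, *On certain multiplicity one theorems*, Israel J. Math. 153 (2006).

[CL] K. F. Chao and W.-W. Li, *Dual R-groups of the inner forms of SL(N)*, Pacific J. Math. 267 (2014).

[DKV] P. Deligne, D. Kazhdan and M.-F. Vignéras, *Représentations des algèbres centrales simples p-adiques*, in Représentations des groupes réductifs sur un corps local, Hermann, 1984.

[DO] P. Delorme and E. Opdam, *Analytic R-groups of affine Hecke algebras*, J. Reine Angew. Math. 658 (2011).

[G1] D. Goldberg, *Reducibility of induced representations for Sp(2n) and SO(n)*, Amer. J. Math. 116 (1994).

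[G2] D. Goldberg, *R-groups and elliptic representations for $SL_n$*, Pacific J. Math. 165 (1994).

[G3] D. Goldberg, *R-groups and elliptic representations for unitary groups*, J. Math. Soc. Japan 47 (1995).

[G4] D. Goldberg, *R-groups and elliptic representations for similitude groups*, Math. Ann. 307 (1997).

[G5] D. Goldberg, *Reducibility for $SU_n$ and generic elliptic representations*, Canad. J. Math. 58 (2006).

[Ho] R. Howlett, *Normalizers of parabolic subgroups of reflection groups*, J. London Math. Soc. 21 (1980).

[Hr] R. Herb, *Elliptic representations for Sp(2n) and SO(n)*, Pacific J. Math. 161 (1993).

[K1] C. D. Keys, *On the decomposition of reducible principal series representations of p-adic Chevalley groups*, Pacific J. Math. 101 (1982).

[K2] C. D. Keys, *L-indistinguishability and R-groups for quasi-split groups: unitary groups in even dimension*, Ann. Sci. École Norm. Sup. 20 (1987).

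[Ka] V. Kac, *Infinite dimensional Lie algebras*, third edition, Cambridge University Press, 1990.

[MVW] C. Mœglin, M.-F. Vignéras and J.-L. Waldspurger, *Correspondances de Howe sur un corps p-adique*, Lecture Notes in Math. 1291, 1987.

[P] D. Prasad, *Generalizing the MVW involution, and the contragredient*, Trans. Amer. Math. Soc. 372 (2019).

[Re] M. Reeder, *Torsion automorphisms of simple Lie algebras*, Enseign. Math. 56 (2010).

[Si] A. Silberger, *The Knapp–Stein dimension theorem for p-adic groups*, Proc. Amer. Math. Soc. 68 (1978); correction, 76 (1979).

[St] R. Steinberg, *Torsion in reductive groups*, Adv. Math. 15 (1975).

[T] M. Tadić, *Notes on representations of non-archimedean SL(n)*, Pacific J. Math. 152 (1992).

[Ti] J. Tits, *Classification of algebraic semisimple groups*, Proc. Sympos. Pure Math. 9, 1966.
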